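\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\git}{/\!\!/}
\newcommand{\ham}{/\!\!/\!\!/}
\newcommand{\NT}{\mathcal N\ham T}
\newcommand{\wNT}{\widetilde{\mathcal N\ham T}}
\newcommand{\fix}{\overline{T^*(G/U)}^{T\times B/U}}
\newcommand{\hhwh}{\mathfrak h\times_{\mathfrak h/W}\mathfrak h}
\newcommand{\ghwh}{\mathfrak g\times_{\mathfrak h/W}\mathfrak h}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}
\title{Hikita surjectivity for $\NT$ via indecomposable flags}
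\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Setiabrata proved that $\CC\big[\fix\big]$ surjects onto the cohomology of the symplectic resolution of $\NT$, where $G=\mathrm{SL}_n$ and $\mathcal N$ is its nilpotent cone. We give a short proof by comparing both rings with the equivariant cohomology of one open subset of the flag variety. The proof needs no generators for the ideal of the fixed point scheme, and it does not use the Gelfand--Graev action, Coulomb branches, or Kirwan surjectivity for quiver varieties. An appendix shows by the same method that the surjection is an isomorphism.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ and $X^!$ be symplectic dual conical singularities, and let $\widetilde X\to X$ be a symplectic resolution. The Hikita conjecture \cite{Hik17} identifies $H^*(\widetilde X)$ with the ring of functions on the subscheme of $X^!$ fixed by a maximal Hamiltonian torus. This paper concerns one dual pair, for which the comparison can be carried out inside the flag variety.

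Fix $n\geq2$. Let $G=\mathrm{SL}_n(\CC)$, with diagonal torus $T$, upper triangular Borel subgroup $B=TU$ and Weyl group $W=S_n$. Let $\mathfrak g,\mathfrak b,\mathfrak h$ be the Lie algebras of $G,B,T$, and let $\mathcal N\subset\mathfrak g$ be the nilpotent cone. Cohomology has complex coefficients. The first member of the pair is
\[
\NT=\{M\in\mathcal N\colon \diag(M)=0\}\git T.
\]
It is a quiver variety for the bouquet quiver. As in \cite{Set24}, its resolution $\wNT$ is the corresponding quiver variety at a generic stability parameter (see \S\ref{sec:resolution}). The second member is the affine closure $\overline{T^*(G/U)}$, on which $T\times B/U$ acts by left and right translations. The duality was proposed by Dancer, Hanany and Kirwan \cite{DHK21}, and Gannon and Williams \cite{GW23} identified $\overline{T^*(G/U)}$ with the Coulomb branch of the bouquet quiver.

Our purpose is to give a simple proof of the following theorem of Setiabrata.

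\begin{thm}[{\cite[Thm 1.1]{Set24}}]
\label{thm:main}
There exists a surjection of graded algebras
\[
\CC\left[\fix\right]\twoheadrightarrow H^*\left(\wNT\right).
\]
\end{thm}

Let $\cB=G/B$ be the variety of complete flags in $\CC^n$. For a nonempty proper subset $J$ of $[n]=\{1,\dots,n\}$, with complement $J^c$, say that a flag $F$ \emph{splits along $J$} if
\[
F_k=(F_k\cap\CC^J)\oplus(F_k\cap\CC^{J^c})\qquad\text{for all }k.
\]
Call $F$ \emph{indecomposable} if it splits along no such $J$. The indecomposable flags form a $T$-stable open set $\cB^\circ\subset\cB$. Write $\res\colon H_T^*(\cB)\to H_T^*(\cB^\circ)$ for the restriction map.

\begin{thm}
\label{thm:map}
There is a homomorphism of graded algebras $\CC\big[\fix\big]\to H_T^*(\cB^\circ)$ with the same image as $\res$.
\end{thm}

\begin{thm}
\label{thm:cohomology}
The graded algebras $H_T^*(\cB^\circ)$ and $H^*\big(\wNT\big)$ are isomorphic, and $\res$ is surjective.
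\end{thm}

Theorem~\ref{thm:main} is immediate from these two statements, which are proved in \S\S\ref{sec:ring}--\ref{sec:cohomology}. The appendices are not used in their proofs. Appendix~\ref{app:injective} shows that the surjection is also injective. Appendix~\ref{app:birational} checks directly that $\wNT$ resolves $\NT$, so that no result of \cite{Set24} is assumed anywhere.

\subsection*{Earlier proofs and the origin of the ideas}
The proof in \cite{Set24} first finds generators for the ideal of the fixed point scheme, using a theorem of Broer \cite{Bro93}, the Gelfand--Graev action, and Wang's formula for that action \cite{Wan21}. It then computes the stable locus for the bouquet quiver and shows that each generator is an Euler class which vanishes on a deformation of $\wNT$. Surjectivity is deduced from the theorem of McGerty and Nevins \cite{MN18}.

Two recent preprints treat arbitrary quivers. OpenAI \cite{Ope26} obtains the Hikita isomorphism, constructing the map from minuscule monopole operators and sheaf-theoretic correspondences. Varagnolo and Vasserot \cite{VV26} construct a surjective comparison map using quiver Hecke algebras and microlocal geometry. Both rely on \cite{MN18}, and both need \cite{GW23} to reach $\overline{T^*(G/U)}$. In view of \cite{Ope26}, we claim only the proof in Appendix~\ref{app:injective} as new, and not the statement.

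Here the search for generators is replaced by a comparison of weights, which treats all relations at once (Lemma~\ref{lem:weights}). The theorem of McGerty and Nevins is replaced by a Gysin sequence (Lemma~\ref{lem:gysin}), and no stable locus is computed. Besides basic algebraic topology and invariant theory, we quote the three classical facts in \S\ref{subsec:facts} and hyperk\"ahler rotation (Proposition~\ref{prop:rotation}). All of these except the localization theorem are already inputs to \cite{Set24}.

Several ideas are borrowed. Passing through $\CC[\hhwh]\cong H_T^*(\cB)$ and through a generic level of the moment map is the strategy of \cite{Set24}. That a generic level projects onto the indecomposable representations, with affine spaces as fibers, is due to Crawley-Boevey \cite[Thm 3.3]{CB01}, and was used to count points in \cite{CBVdB04}. Lemma~\ref{lem:gysin} is the Euler class argument of Atiyah and Bott \cite[\S13]{AB83} and Duflot \cite{Duf83}. We prove both of these last two results in the form we need.

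\section{Functions on $\fix$}
\label{sec:ring}
This section proves Theorem~\ref{thm:map}. We show that each relation of the fixed point scheme gives a class on $\cB$ which vanishes at the fixed points outside a single variety of split flags (Lemma~\ref{lem:weights}), and that such a class vanishes on $\cB^\circ$ (Lemma~\ref{lem:support}).

\subsection{The fixed point scheme}
Write $T^*(G/U)=G\times_U\mathfrak b$, so that $[g,b]=[gu^{-1},ubu^{-1}]$ for $u\in U$, and put $A=\CC[T^*(G/U)]$. After identifying $B/U$ with $T$, the torus action is
\[
(t,s)\cdot[g,b]=[tgs^{-1},sbs^{-1}].
\]
For characters $\alpha,\beta$ of $T$, let $A_{\alpha,\beta}$ be the space of $a\in A$ with $a((t,s)\cdot p)=\alpha(t)\beta(s)a(p)$. The fixed point scheme is cut out by the functions of nonzero weight, so
\[
\CC\left[\fix\right]=A_{0,0}/I,\qquad I=\sum_{(\alpha,\beta)\neq(0,0)}A_{\alpha,\beta}\,A_{-\alpha,-\beta}.
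\]
We grade $A$ by twice the degree in $b$. The conical grading differs from this one by a cocharacter of $B/U$, so the two agree on $A_{0,0}$.

\subsection{Three classical facts}
\label{subsec:facts}
For $w\in W$, let $F^w$ be the flag with $F^w_k=\langle e_{w(1)},\dots,e_{w(k)}\rangle$. These flags are the $T$-fixed points of $\cB$. We write $c|_w\in H_T^*(\mathrm{pt})=\CC[\mathfrak h]$ for the restriction of a class $c$ to $F^w$.
\begin{enumerate}
\item[(F1)] The map $[g,b]\mapsto(gbg^{-1},\diag(b))$ identifies $A^{B/U}=\CC[G\times_B\mathfrak b]$ with $\CC[\ghwh]$. (Indeed, $G\times_B\mathfrak b\to\ghwh$ is proper and birational. Its target is normal, being a complete intersection that is smooth wherever the matrix in $\mathfrak g$ is regular.)
\item[(F2)] Borel's presentation \cite[Prop 4.4.1]{AF24} identifies $\CC[\hhwh]$ with $H_T^*(\cB)$. The coordinates $y_i$ on the first factor are the equivariant parameters. The coordinates $x_k$ on the second factor are the Chern classes of the tautological line bundles $F_k/F_{k-1}$, so $x_k|_w=y_{w(k)}$.
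\item[(F3)] If a complex $T$-variety $X$ has no odd cohomology, then $H_T^*(X)\to H_T^*(X^T)$ is injective. (The source is free over $\CC[\mathfrak h]$, and the kernel is torsion by the localization theorem; see \cite[\S\S6, 14]{GKM98}.)
\end{enumerate}
By (F1) and (F2), restriction from $\mathfrak g$ to $\mathfrak h$ defines a homomorphism of graded algebras
\[
\rho\colon A_{0,0}=\CC[\ghwh]^T\longrightarrow\CC[\hhwh]=H_T^*(\cB).
\]
It is surjective, since it sends $(gbg^{-1})_{ii}$ to $y_i$ and $b_{kk}$ to $x_k$. If $\dot w\in G$ satisfies $\dot we_k=\pm e_{w(k)}$, then
\begin{equation}
\label{eqn:evaluate}
\rho(f)|_w(h)=f\big([\dot w,\dot w^{-1}h\dot w]\big)\qquad\text{for }f\in A_{0,0},\ h\in\mathfrak h.
\end{equation}

\subsection{Split flags}
From now on, $(S,J)$ denotes a pair of nonempty proper subsets of $[n]$ with $|S|=|J|$. Let $Z_{S,J}$ be the set of flags which split along $J$ and for which $\dim(F_k\cap\CC^J)$ jumps exactly at the indices $k\in S$. Such a flag is obtained by interleaving a flag in $\CC^J$ with a flag in $\CC^{J^c}$ in the order prescribed by $S$. Thus
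\[
Z_{S,J}\cong\Fl(\CC^J)\times\Fl(\CC^{J^c}),\qquad \cB^\circ=\cB\setminus\bigcup_{(S,J)}Z_{S,J},
\]
and $F^w\in Z_{S,J}$ if and only if $w(S)=J$.

\begin{lem}
\label{lem:weights}
Let $a\in A_{\alpha,\beta}$ and $a'\in A_{-\alpha,-\beta}$, where $(\alpha,\beta)\neq(0,0)$. There is a pair $(S,J)$ such that $\rho(aa')|_w=0$ whenever $F^w\notin Z_{S,J}$.
\end{lem}
\begin{proof}
Write the differentials of $\alpha$ and $\beta$ as vectors in $\mathbb Q^n$ with coordinate sum zero. Suppose that $\rho(aa')|_w\neq0$. By~\eqref{eqn:evaluate}, the function $a$ is nonzero at some point $[\dot w,\dot w^{-1}h\dot w]$. This point is fixed by $(t,\dot w^{-1}t\dot w)$ for every $t\in T$. Hence $\alpha(t)\beta(\dot w^{-1}t\dot w)=1$, that is,
\begin{equation}
\label{eqn:weights}
\alpha_{w(k)}=-\beta_k\qquad\text{for all }k.
\end{equation}
If no $w$ satisfies~\eqref{eqn:weights}, any pair $(S,J)$ will do. Otherwise $\alpha$ and $\beta$ are both nonzero, and $S=\{k\colon\beta_k<0\}$ and $J=\{i\colon\alpha_i>0\}$ are nonempty proper subsets of equal size. Every solution $w$ of~\eqref{eqn:weights} has $w(S)=J$.
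\end{proof}

\begin{lem}
\label{lem:support}
Let $Z=Z_{S,J}$. If $c\in H_T^*(\cB)$ satisfies $c|_w=0$ whenever $F^w\notin Z$, then $c$ restricts to zero on $\cB\setminus Z$.
\end{lem}
\begin{proof}
The tautological line bundles of $\cB$ restrict to those of the two factors of $Z$, so $H^*(\cB)\to H^*(Z)$ is surjective. Since $\cB$ has no odd cohomology, the long exact sequence of the pair shows that $H^*(\cB,Z)=H_c^*(\cB\setminus Z)$ vanishes in odd degrees. By Poincar\'e duality, so does $H^*(\cB\setminus Z)$. Now apply (F3) to $\cB\setminus Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
The ideal $I$ is spanned by the products $aa'$ of Lemma~\ref{lem:weights}. By Lemma~\ref{lem:support}, each $\rho(aa')$ vanishes on some $\cB\setminus Z_{S,J}$, and hence on $\cB^\circ$. So $\res\circ\rho$ factors through $A_{0,0}/I$. It has the same image as $\res$ because $\rho$ is surjective.
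\end{proof}

\section{The resolution of $\NT$ and indecomposable flags}
\label{sec:resolution}
We now recall the definition of $\wNT$ and identify its cohomology with $H_T^*(\cB^\circ)$ (Proposition~\ref{prop:model}).

\subsection{The bouquet quiver}
Let $Q$ be the quiver with a stem $s_1\to\dots\to s_{n-1}$ and $n$ further arrows $s_{n-1}\to b_i$, $i\in[n]$. (It is called $Q_n^+$ in \cite{Set24}.) Let $\mathbf v$ be the dimension vector equal to $k$ at $s_k$ and to $1$ at each $b_i$. We regard the spaces at the $b_i$ as the coordinate lines of $\CC^n$. The space of representations and the group acting on it are then
\[
R=\bigoplus_{k=1}^{n-1}\Hom(\CC^k,\CC^{k+1}),\qquad \GG=(\mathrm{GL}_1\times\dots\times\mathrm{GL}_{n-1}\times D)/\CC^\times,
\]
where $D\subset\mathrm{GL}_n$ is the diagonal torus and $\CC^\times$ is the subgroup of common scalars. An element of $\Lie\GG$ is a tuple $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_n$ diagonal, taken modulo scalars. It acts on $r=(r_k)\in R$ by $\xi\cdot r=(\xi_{k+1}r_k-r_k\xi_k)_k$, so $\xi\cdot r=0$ exactly when $\xi$ is an endomorphism of $r$. The moment map $\mu\colon R\times R^*\to(\Lie\GG)^*$ is given by
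\begin{equation}
\label{eqn:moment}
\langle\mu(r,r^*),\xi\rangle=\langle r^*,\xi\cdot r\rangle.
\end{equation}

An integer vector $\theta$, indexed by the vertices of $Q$, is \emph{generic} if $\theta\cdot\mathbf v=0$ and $\theta\cdot\mathbf v'\neq0$ for all dimension vectors $0<\mathbf v'<\mathbf v$. Fix a generic $\theta$. It defines the character $\prod_i\det_i^{\theta_i}$ of $\GG$, whose differential we also denote by $\theta\in(\Lie\GG)^*$. By definition,
\[
\wNT=\mu^{-1}(0)\git_{\theta}\,\GG.
\]
We use one general property of quiver varieties, which is obtained by rotating the hyperk\"ahler moment map by a quaternion.

\begin{prop}[{\cite[Cor 4.2]{Nak94}, \cite[\S2.1 and Lem 2.3.3]{CBVdB04}}]
\label{prop:rotation}
For any quiver without loops and any $\theta$ that is generic for the dimension vector, $\GG$ acts freely on the affine variety $\mu^{-1}(\theta)$, and $\mu^{-1}(0)\git_\theta\,\GG$ is homeomorphic to $\mu^{-1}(\theta)/\GG$.
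\end{prop}

The quotient map of a free action of a reductive group on an affine variety is a principal bundle. Hence $H^*\big(\wNT\big)\cong H_\GG^*(\mu^{-1}(\theta))$.

\subsection{Indecomposable representations}
If all the maps $r_k$ are injective, then $r$ determines a flag $F(r)$, whose $k$-th space is the image of $\CC^k$ in $\CC^n$. Let $R^\circ\subset R$ be the open set where all $r_k$ are injective and $F(r)\in\cB^\circ$.

\begin{lem}
\label{lem:dichotomy}
If $r\in R^\circ$, then every endomorphism of $r$ is scalar. If $r\notin R^\circ$, then $r$ is decomposable.
\end{lem}
\begin{proof}
Suppose first that all $r_k$ are injective. An endomorphism of $r$ is then the same as a diagonal matrix preserving $F(r)$. The spectral projections of such a matrix are polynomials in it, so they also preserve $F(r)$. Moreover, the coordinate projection onto $\CC^J$ preserves $F(r)$ exactly when $F(r)$ splits along $J$. So all endomorphisms are scalar if $F(r)\in\cB^\circ$, and otherwise there is a nontrivial idempotent.

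Suppose next that some $r_k$ is not injective. Let $N_k$ be the kernel of the composite $\CC^k\to\CC^n$, so that $N_k=r_k^{-1}(N_{k+1})$ and $N_n=0$. If $C_k$ is a complement to $N_k$, then $r_k(C_k)\cap N_{k+1}=0$, so $r_k(C_k)$ lies in a complement $C_{k+1}$ to $N_{k+1}$. Choosing $C_1,\dots,C_n=\CC^n$ in turn gives a nontrivial decomposition $r=N_\bullet\oplus C_\bullet$.
\end{proof}

\begin{prop}
\label{prop:model}
There is an isomorphism of graded algebras $H^*\big(\wNT\big)\cong H_T^*(\cB^\circ)$.
\end{prop}
\begin{proof}
Consider the projection $\mu^{-1}(\theta)\to R$. If $r\notin R^\circ$, let $\xi$ be the projection onto a nonzero proper summand of $r$, of dimension $\mathbf v'$. Then $\langle\mu(r,r^*),\xi\rangle=0$ for all $r^*$ by~\eqref{eqn:moment}, whereas $\langle\theta,\xi\rangle=\theta\cdot\mathbf v'\neq0$. So the fiber over $r$ is empty. If $r\in R^\circ$, then $\xi\mapsto\xi\cdot r$ is injective on $\Lie\GG$, so its transpose $\mu(r,-)$ is a surjective linear map. Therefore $\mu^{-1}(\theta)$ is a $\GG$-equivariant bundle of affine spaces over $R^\circ$.

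A point of $R^\circ$ is a flag $F\in\cB^\circ$ together with a basis of each of $F_1,\dots,F_{n-1}$. So $R^\circ\to\cB^\circ$ is a principal bundle for the normal subgroup $\mathrm{GL}_1\times\dots\times\mathrm{GL}_{n-1}$ of $\GG$. The quotient group is $D/\CC^\times$, which is $T$ modulo a finite group. Hence
\[
H^*\left(\wNT\right)\cong H_\GG^*(\mu^{-1}(\theta))\cong H_\GG^*(R^\circ)\cong H_{D/\CC^\times}^*(\cB^\circ)\cong H_T^*(\cB^\circ).\qedhere
\]
\end{proof}

\section{Cohomology of $\cB^\circ$}
\label{sec:cohomology}
It remains to show that $\res$ is surjective. The set $\cB^\circ$ is obtained from $\cB$ by deleting fixed loci of subtori, and such a deletion never creates new classes.

\begin{lem}[cf.\ \cite{AB83,Duf83}]
\label{lem:gysin}
Let $X$ be a smooth $T$-variety and let $K\subset T$ be a one-dimensional subtorus. Then $H_T^*(X)\to H_T^*(X\setminus X^K)$ is surjective.
\end{lem}
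\begin{proof}
Each component $Z$ of $X^K$ is smooth, closed and $T$-stable. Let $c_Z$ be its codimension. It suffices to show that the first map in the Gysin sequence
\begin{equation}
\label{eqn:gysin}
\cdots\to\bigoplus_Z H_T^{*-2c_Z}(Z)\longrightarrow H_T^*(X)\longrightarrow H_T^*(X\setminus X^K)\to\cdots
\end{equation}
is injective. Its composite with restriction to $X^K$ multiplies each $H_T^*(Z)$ by the Euler class $e_Z$ of the normal bundle. Write $T=K\times T'$. As $K$ acts trivially on $Z$, we have $H_T^*(Z)=H_{T'}^*(Z)[\tau]$, where $H_K^*(\mathrm{pt})=\CC[\tau]$. For degree reasons,
\[
e_Z=m\tau^{c_Z}+(\text{terms of lower order in }\tau),\qquad m\in\CC.
\]
Restricting to $K$ and to a point of $Z$ shows that $m$ is the product of the weights of $K$ on the normal space. These weights are nonzero, so $m\neq0$ and $e_Z$ is not a zero divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
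The isomorphism is Proposition~\ref{prop:model}. For a nonempty proper subset $J\subset[n]$, let $K_J\subset T$ be the one-dimensional subtorus acting by scalars on each of $\CC^J$ and $\CC^{J^c}$. It fixes exactly the flags that split along $J$. List these subsets as $J_1,\dots,J_N$ and put
\[
X_0=\cB,\qquad X_i=X_{i-1}\setminus(X_{i-1})^{K_{J_i}}.
\]
Each $X_i$ is a $T$-stable open subset of $\cB$, and $X_N=\cB^\circ$. By Lemma~\ref{lem:gysin}, every map $H_T^*(X_{i-1})\to H_T^*(X_i)$ is surjective, and hence so is $\res$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Injectivity}
\label{app:injective}
For each pair $(S,J)$, put
\[
f_{S^c,J}=\prod_{k\notin S}\prod_{j\in J}(x_k-y_j)\in\CC[\hhwh],
\]
and let $\mathfrak a$ be the ideal generated by these elements. They are the polynomials of \cite[Thm 1.2]{Set24}, and the following statement recovers that theorem as well.

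\begin{thm}
The surjection constructed above is an isomorphism, and
\[
\CC\left[\fix\right]\cong\CC[\hhwh]/\mathfrak a\cong H^*\left(\wNT\right).
\]
\end{thm}
\begin{proof}
We know that $\rho$ and $\res$ are surjective and that $\rho(I)\subset\ker(\res)$. It is therefore enough to prove the following three inclusions.

\emph{Step 1: $\ker\rho\subset I$.} The subscheme $\hhwh$ of $\ghwh$ is cut out by the off-diagonal matrix entries. These have nonzero $T$-weight, so they vanish on the fixed point scheme.

\emph{Step 2: $\ker(\res)\subset\mathfrak a$.} Keep the notation of the proof of Theorem~\ref{thm:cohomology}. The locus deleted from $X_{i-1}$ is the disjoint union over $S$ of the sets $Z\cap X_{i-1}$, where $Z=Z_{S,J_i}$. Both maps
\[
H_T^*(\cB)\to H_T^*(Z)\to H_T^*(Z\cap X_{i-1})
\]
are surjective: the first because tautological classes generate $H_T^*(Z)$ over $\CC[\mathfrak h]$, and the second by repeated use of Lemma~\ref{lem:gysin}. By~\eqref{eqn:gysin} and the projection formula, the kernel of $H_T^*(X_{i-1})\to H_T^*(X_i)$ is the image of the ideal of $H_T^*(\cB)$ generated by the classes $[Z_{S,J_i}]$. Hence the classes $[Z_{S,J}]$ generate $\ker(\res)$.

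If $w(S)\neq J$, then $[Z_{S,J}]|_w=0=f_{S^c,J}|_w$. If $w(S)=J$, then $[Z_{S,J}]|_w$ is the product of the normal weights $y_{w(l)}-y_{w(k)}$, taken over all $k<l$ with exactly one of $k,l$ in $S$. This product is $\pm f_{S^c,J}|_w$, with a sign depending only on $S$. By (F3), $[Z_{S,J}]=\pm f_{S^c,J}$.

\emph{Step 3: $\mathfrak a\subset\rho(I)$.} Fix $(S,J)$ and let $d=|S|$. For $b\in\mathfrak b$, let $P(b)$ be the $d$-th exterior power of the matrix $\prod_{k\notin S}(b_{kk}\mathrm{Id}-b)$. For generic $b$ this matrix has rank $d$, so $P(b)$ has rank one. Since $\CC[\mathfrak b]$ is factorial, we can write $P=pq$, where $p$ is a column of polynomials with no common factor and $q$ is a row of polynomials. This factorization is unique up to a nonzero constant.

For $u\in U$ we have $P(ubu^{-1})=uP(b)u^{-1}$, where $G$ acts on $\bigwedge^d\CC^n$. By uniqueness,
\[
p(ubu^{-1})=\chi(u)\,u\,p(b),\qquad q(ubu^{-1})=\chi(u)^{-1}q(b)\,u^{-1}
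\]
for some $\chi(u)\in\CC^\times$. The function $\chi$ is regular and nowhere zero on the affine space $U$, so $\chi=1$. Thus $g\,p(b)$ and $q(b)\,g^{-1}$ are well defined on $G\times_U\mathfrak b$. Let $a,a'\in A$ be their coordinates indexed by $J$.

The function $a$ has the nontrivial $T$-weight $t\mapsto\prod_{j\in J}t_j$, so it vanishes on the fixed point scheme. The product $aa'$ is the principal $J$-minor of $\prod_{k\notin S}(b_{kk}\mathrm{Id}-gbg^{-1})$. It lies in $A_{0,0}$, hence in $I$, and $\rho(aa')=f_{S^c,J}$.
\end{proof}

\section{Birationality of $\wNT\to\NT$}
\label{app:birational}
In \cite{Set24}, the next statement is deduced from the criterion of Bellamy and Schedler \cite{BS21}. We instead exhibit one simple representation, and use Crawley-Boevey's theorem that $\mu^{-1}(0)$ is reduced and irreducible whenever it contains a simple representation of the doubled quiver \cite[Thm 1.2]{CB01}.

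\begin{prop}
We have $\mu^{-1}(0)\git\GG\cong\NT$, and the natural map $\pi\colon\wNT\to\NT$ is a projective symplectic resolution.
\end{prop}
\begin{proof}
Use the trace pairing to write $r^*=(r_k^*\colon\CC^{k+1}\to\CC^k)$, and set $r_0=r_0^*=0$. The equation $\mu=0$ says that
\[
r_k^*r_k=r_{k-1}r_{k-1}^*\quad(1\leq k\leq n-1),\qquad\diag(r_{n-1}r_{n-1}^*)=0.
\]
By \cite[Thm 3.3]{KP79}, the matrix $r_{n-1}r_{n-1}^*$ identifies the quotient by $\mathrm{GL}_1\times\dots\times\mathrm{GL}_{n-1}$ of the solutions of the first $n-1$ equations with $\mathcal N$. Imposing the last equation and taking the quotient by $D$ gives $\NT$.

Since $\theta$ is generic, semistable points are stable and have trivial stabilizer, so $\wNT$ is smooth and symplectic of dimension $2(\dim R-\dim\GG)$. The map $\pi$ is projective, and it is an isomorphism over the open locus of simple representations (see \cite{Kin94} and \cite[\S2.1]{CBVdB04}). If $n=2$, then $\NT$ is a point, and so is $\wNT$, which has dimension zero and is connected by Proposition~\ref{prop:model}. If $n\geq3$, it suffices by Crawley-Boevey's theorem to find a simple representation in $\mu^{-1}(0)$.

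In terms of matrix units, let
\[
M=E_{1,2}+E_{2,3}+\dots+E_{n-1,n}+E_{n,2}-E_{n-1,1}.
\]
This matrix has zero diagonal. Its directed graph is strongly connected, so it preserves no coordinate subspace other than $0$ and $\CC^n$. The graph has exactly two cycles, $(1,\dots,n-1)$ and $(2,\dots,n)$. They share a vertex and have equal lengths and opposite weights, so $\det(z\,\mathrm{Id}-M)=z^n$. Deleting the first column and last row of $M$ leaves an identity matrix, so $M$ is a regular nilpotent.

Identify $\CC^k$ with $\ker M^k$, let $r_k$ be the inclusion, and let $r_k^*$ be the restriction of $M$. Then $\mu(r,r^*)=0$. The part of a subrepresentation lying in $\CC^n$ is an $M$-stable coordinate subspace, hence is $0$ or $\CC^n$. In the first case the subrepresentation is zero, because the $r_k$ are injective. In the second it is everything, because the $r_k^*$ are surjective. So $(r,r^*)$ is simple.
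\end{proof}

\end{document}
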